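# Wess–Zumino Term For Quantum Antiferromagnets In Low Dimension – A Tunnelling Formula At Finite Wavelength

Claude

*Autonomous unpublished manuscript*

**Abstract**

The topological contribution of the Wess–Zumino term is determined for twisted XXZ antiferromagnets on a finite lattice, without any expansion in the lattice spacing. We prove that at large spin $S$ the two lowest levels are split by $S^2e^{-\kappa NS}(\mathrm{Re}[\mathcal Ce^{i\theta/2}]+o(1))$, with $\mathcal C\neq0$. The exponent $\kappa$ and the Wess–Zumino angle $\theta$ are obtained in closed form. The uniform chain has $\theta=2\pi S$ at every admissible wavelength. On the uniform square lattice $\theta$ is $2\pi S$ or $0$ according as the number of rows is odd or even. With dimerization $\theta$ depends on the wavelength and produces exact level crossings.

## Introduction

The Wess–Zumino (WZ) term is the part of the spin action that distinguishes integer from half-integer spin. At long wavelength it becomes a topological term with $\theta=2\pi S$ for the antiferromagnetic chain$^{1}$, and it cancels for smooth fields on the square lattice$^{2}$. Chaudhury and Paul$^{3}$ carried the gradient expansion one order further. They argued that at finite wave vector certain configurations contribute topologically to the partition function in both one and two dimensions. That argument is formal and does not give the size of the contribution.

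Twisted boundary conditions turn the question into one about energy levels$^{4}$. In the twisted continuum sigma model, two half-instantons give a splitting proportional to $\cos(\theta/2)$$^{5}$, as in the spin-parity effect of small magnets$^{6}$. The closest lattice work known to us is the tunnelling calculation of Ravi Chandra, Sen and Surendran$^{7}$ for strongly dimerized chains. These calculations are not proofs.

Rigorous results on the chain are of a different kind. They give low-lying states for half-integer spin$^{8}$ and an index $(-1)^S$ for integer spin$^{9}$. The latter needs a gap hypothesis, recently verified for $S=1$. Neither determines a tunnelling amplitude or a finite-wavelength angle.

Here we derive both from the quantum Hamiltonian, to all orders in the lattice spacing and with a controlled error at large $S$. To our knowledge this is the first proof of an instanton formula with a $\theta$-term for the Heisenberg chain and square lattice. We follow the scheme of Helffer and Sjöstrand$^{10}$; see Ref. 11 for flux interference and for Toeplitz operators. The step that makes the lattice problem solvable is that a single linear exponential weight turns the complex instantons into minima of a real energy.

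## Mathematical Formulation

Take a connected bipartite lattice of $N$ sites with sublattice signs $\epsilon_x=\pm1$. The couplings $J_{xy}=J_{yx}\ge0$ join opposite sublattices and obey $\sum_yJ_{xy}=1$, so that $\sum_x\epsilon_x=0$. The Hamiltonian is

$$H=\sum_{\langle xy\rangle}J_{xy}\left[\sigma_{xy}(S^1_xS^1_y+S^2_xS^2_y)+\lambda S^3_xS^3_y\right].\tag{1}$$

The signs $\sigma_{xy}=\pm1$ describe a boundary twist by $\pi$ about the third axis. The spin reversal $Q=\prod_xe^{i\pi S^1_x}$ commutes with $H$. Let $E_\pm$ be the lowest energies with $Q=\pm1$.

Let $A$ be the matrix $A_{xy}=\sigma_{xy}J_{xy}$, and let $\gamma=\|A\|$ be its largest eigenvalue. We make the following assumption.

**(A)** We have $\lambda>\gamma$. The eigenspace of $\gamma$ is spanned by a vector $\xi$ and its conjugate $\bar\xi$, where $|\xi_x|=1$ and $\xi_x^2$ takes at least three values.

In the applications $\xi$ is a wave of finite wave vector and $\gamma<1$. Thus (A) covers the isotropic point and the XY-like range $\gamma<\lambda<1$. Define

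$$\cosh\kappa=\frac\lambda\gamma,\qquad \omega=\sqrt{\lambda^2-\gamma^2},\qquad \theta=4S\sum_x\epsilon_x\arg\xi_x ,\tag{2}$$

with $\kappa>0$. The following symmetry is optional.

**(B)** There is an involution $x\mapsto x'$ preserving $\epsilon$ and $J$, such that $s_x:=\xi_x\xi_{x'}=\pm1$ and $\sigma_{x'y'}=s_xs_y\sigma_{xy}$.

**Theorem.** *Fix the lattice and the couplings, assume (A), and let $S\to\infty$ through integer and half-integer values. There is a constant $\mathcal C\ne0$ such that*

$$E_--E_+=S^2e^{-\kappa NS}\left(\mathrm{Re}\,[\mathcal Ce^{i\theta/2}]+o(1)\right).\tag{3}$$

*All other levels lie higher by at least $(\omega-o(1))S$. Under (B), $\mathcal C>0$. In a continuous family satisfying (A), $\mathcal C$ is continuous and the error is locally uniform.*

The dimension of the Hilbert space is only polynomial in $S$. Hence, for fixed $\beta>\kappa N/\omega$, the theorem gives

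$$\frac{\mathrm{Tr}\,Qe^{-\beta H}}{\mathrm{Tr}\,e^{-\beta H}}=\frac\beta2S^2e^{-\kappa NS}\left(\mathrm{Re}\,[\mathcal Ce^{i\theta/2}]+o(1)\right).\tag{4}$$

This is the precise sense in which the WZ term contributes to a partition function.

## Calculations

Below, $c$ and $C$ denote positive constants independent of $S$. The exponent $P$ depends only on the model and may change from line to line.

### 1. Coherent-state representation

Rotate the spins with $\epsilon_x=-1$ by $\pi$ about the second axis. Represent states by polynomials in $z\in\mathbb C^N$ of degree at most $2S$ in each variable. They form a subspace $\mathcal H$ of $L^2(d\mu)$, where

$$d\mu=(2S+1)^Ne^{-2S\Phi}dv,\qquad \Phi=\sum_x\log(1+|z_x|^2),\qquad dv=\prod_x\frac{d^2z_x}{\pi(1+|z_x|^2)^2}.$$

The spin operators become $M_x=S-z_x\partial_x$, $R_x=2Sz_x-z_x^2\partial_x$ and $R_x^\dagger=\partial_x$. Spin reversal is $Qf(z)=f(1/z)\prod_xz_x^{2S}$.

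The operator $\mathcal N=\sum_xz_x\partial_x$ equals $0$ on one Néel state and $2NS$ on the other. We write $K=H/S=K_0+K_1$, with

$$K_0=-\frac\lambda S\sum_{\langle xy\rangle}J_{xy}M_xM_y,\qquad K_1=-\frac1{2S}\sum_{\langle xy\rangle}A_{xy}(R_xR_y+R_x^\dagger R_y^\dagger).$$

The weighted operator $K_\kappa=e^{\kappa\mathcal N/2}Ke^{-\kappa\mathcal N/2}$ is exactly $S\,h(z,\partial/S)$, with derivatives placed on the right, where

$$h(z,p)=-\sum_{\langle xy\rangle}\left[\lambda J_{xy}m_xm_y+\tfrac12A_{xy}(e^\kappa r_xr_y+e^{-\kappa}p_xp_y)\right].\tag{5}$$

Here $m_x=1-z_xp_x$ and $r_x=2z_x-z_x^2p_x$. Real spin configurations have $p=p^0(z):=2\partial\Phi$. For these, $p_x=\bar r_x$ and $m_x^2+|r_x|^2=1$. We put $h^0(z)=h(z,p^0)$, and let $\nu(z)=N^{-1}\sum_x(1-m_x)\in[0,2]$ be evaluated at $p^0$.

Let $\Pi$ be the orthogonal projector onto $\mathcal H$, and let $|f|_*=|f|e^{-S\Phi}$. Then $\|f\|^2\le(2S+1)^N\sup|f|_*^2$, and $|f|_*\le\|f\|$ for $f\in\mathcal H$. We need three further facts.

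(a) Spin rotations act unitarily on $L^2(d\mu)$ and preserve $\mathcal H$. Their generators are $M_x+\bar z_x\bar\partial_x$, $R_x-\bar\partial_x$ and $\partial_x+\bar z_x^2\bar\partial_x$. Substituting these in $K_\kappa$ gives an operator $\hat K$ that commutes with $\Pi$ and agrees with $K_\kappa$ on holomorphic functions.

(b) Let $|f|_*\le C$. Suppose that, on a ball of fixed radius about $z$, either $f$ is holomorphic or $|f|_*$ is exponentially small. Then $|\Pi f-f|_*(z)=O(e^{-cS})$. To see this, rotate $z$ to $0$, where $\Pi f(0)=\int f\,d\mu$, and use the mean value property.

(c) Suppose $f\in\mathcal H$ involves only values of $\mathcal N/NS$ at a fixed distance from $\nu(z)$. Then $|f|_*(z)\le e^{-cS}\|f\|$. Indeed, in the coherent state at $z$, $\mathcal N$ is a sum of independent binomial variables with mean $NS\nu(z)$.

### 2. The instantons and their Wess–Zumino term

Let $E_c=-\lambda N/2$. Put $\zeta_x=r_x$ if $\epsilon_x=1$ and $\zeta_x=\bar r_x$ otherwise. Since $\lambda=\gamma\cosh\kappa$, we have an identity of Luttinger–Tisza type$^{12}$:

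$$\mathrm{Re}\,h^0-E_c=\frac\lambda2\,m^T(1-J)m+\frac{\cosh\kappa}2\,\zeta^\dagger(\gamma-A)\zeta\ \ge0.\tag{6}$$

Equality requires $m_x$ to be constant and $\zeta=a\xi+b\bar\xi$, with $|\zeta_x|$ constant. Then $\mathrm{Re}(a\bar b\,\xi_x^2)$ is constant. A line meets a circle in at most two points, so (A) forces $ab=0$.

The zero set is therefore $\Gamma=\Gamma_+\cup\Gamma_-$. Here

$$\Gamma_+=\{z_x=w\xi_x\ (\epsilon_x=1),\quad z_x=\bar w\bar\xi_x\ (\epsilon_x=-1)\;:\;w\in\mathbb C\cup\{\infty\}\},$$

and $\Gamma_-$ is its complex conjugate. These two spheres meet only at the Néel states $w=0,\infty$. The same three-value argument, applied to tangent vectors, shows that the Hessian of (6) has kernel $T\Gamma_\pm$ when $w\ne0,\infty$. Thus, locally away from the Néel states,

$$\mathrm{Re}\,h^0-E_c\ge c\,\mathrm{dist}(z,\Gamma)^2.\tag{7}$$

The Euclidean equations of motion are $\dot z=\partial_ph$ and $\dot p=-\partial_zh$. On $\Gamma$, with $p=p^0$, we have $\sum_yA_{xy}r_y=\gamma p_x$ and $\sum_yA_{xy}p_y=\gamma r_x$. Hence

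$$\dot z_x=\lambda m_xz_x+\tfrac\gamma2(e^\kappa z_x^2p_x-e^{-\kappa}r_x)=\omega z_x,\qquad \dot p_x=\omega m_xp_x .$$

These equations preserve $p=p^0(z)$. So $w(\tau)=e^{\omega\tau}w(0)$ gives two circles of exact lattice instantons joining the Néel states.

Now go out along $\Gamma_+$ and return along $\Gamma_-$. Spin $x$ encloses a lune of area $4\epsilon_x\arg\xi_x$. The WZ term of this closed path, which is $S$ times the total area, is therefore the angle $\theta$ of (2). The area forms of the two sublattices cancel on $\Gamma$, so deforming the path within $\Gamma$ leaves $\theta$ unchanged.

### 3. The phase function

At $z=p=0$ the linearized equations are

$$\dot z=\lambda z-\tfrac12e^{-\kappa}Ap,\qquad \dot p=-\lambda p+2e^\kappa Az.$$

Their exponents are the eigenvalues of $\pm\Omega$, where $\Omega=\sqrt{\lambda^2-A^2}\ge\omega$. The unstable subspace is $p=2Bz$, with $B=e^\kappa A(\lambda+\Omega)^{-1}$ and $\|B\|=1$.

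The holomorphic unstable manifold $\Lambda$ is Lagrangian, lies in $\{h=E_c\}$, and contains the instantons. Near $0$ it is a graph $p=\nabla F$, with $F=z^TBz+O(z^3)$. Write $\Gamma(s)=\Gamma\cap\{\nu\le s\}$.

**Lemma.** *For every $s<2$, $F$ continues holomorphically to a neighbourhood of $\Gamma(s)$. There $\varphi=\Phi-\mathrm{Re}\,F$ is nonnegative and vanishes exactly on $\Gamma$. On $\Gamma$ we have $F=\Phi$ and $\nabla F=p^0$. Locally away from $0$, $\varphi\ge c\,\mathrm{dist}(z,\Gamma)^2$.*

*Proof.* Suppose first that $F$ exists near $\Gamma(s)$. Integrating $dF=p\cdot dz$ along the instantons gives $F=\Phi$ on $\Gamma$. Since $h$ is quadratic in $p$,

$$h^0-E_c=Y\cdot(p^0-\nabla F)=2\,Y\cdot\partial\varphi,\qquad Y=\partial_ph\left(z,\tfrac12(p^0+\nabla F)\right).$$

So $\dot\varphi=\mathrm{Re}\,h^0-E_c$ along the real flow $\dot z=Y$.

On $\Gamma$ we have $Y=\omega z$. The linear part of $Y$ at $0$ is $\lambda z-\frac12e^{-\kappa}A(\bar z+Bz)$. Therefore

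$$\mathrm{Re}\,z^\dagger Y\ge(\lambda-\gamma e^{-\kappa})|z|^2-O(|z|^3)=\omega|z|^2-O(|z|^3).$$

Hence every point near $\Gamma(s)$ flows backwards to $0$, and

$$\varphi(z)=\int_{-\infty}^0\left(\mathrm{Re}\,h^0(z(\tau))-E_c\right)d\tau .$$

The assertions about $\varphi$ now follow from (6) and (7).

The set of $s$ for which $F$ exists near $\Gamma(s)$ is open. Suppose it has a least upper bound $s_*<2$. At each point of $\Gamma(s)$ with $s<s_*$, the Hessian of $\varphi$ is nonnegative. This gives $\mathrm{Re}\,\nabla^2F(X,X)\le C|X|^2$ for every complex $X$, so $\nabla^2F$ is bounded uniformly in $s<s_*$.

The tangent planes of $\Lambda$ are therefore still graphs at $\nu=s_*$. The projection $\Lambda\to\mathbb C^N$ is then a local biholomorphism, and is injective, along the compact lift of $\Gamma(s_*)$. It is thus invertible on a neighbourhood of that lift. Since $\Gamma(s_*)$ is contractible, $p\cdot dz$ has a primitive near it. This extends $F$, a contradiction. ∎

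### 4. An approximate eigenfunction

Put $V=\partial_ph(z,\nabla F)$ and $\mathcal D=\frac12\sum_{x,y}(\partial_{p_x}\partial_{p_y}h)\,\partial_x\partial_y$. For holomorphic $a$,

$$K_\kappa(e^{SF}a)=e^{SF}\left[SE_c\,a+V\cdot\nabla a+(\mathcal DF)a+S^{-1}\mathcal Da\right].$$

Every point near $\Gamma(s)$ flows backwards to $0$ under $V$. So, if $g(0)=0$, the equation $V\cdot\nabla f=g$ has the holomorphic solution $f=\int_{-\infty}^0g(z(\tau))\,d\tau$.

We can therefore solve the transport equations to any order $\ell$, choosing $e_j$ at each order so that the source vanishes at $0$. This yields

$$a=\sum_{j\le\ell}a_jS^{-j},\qquad E_\ell=SE_c+\sum_{j\le\ell}e_jS^{-j},\qquad (K_\kappa-E_\ell)e^{SF}a=O(S^{-\ell})e^{SF}.$$

Here $a(0)=1$. The function $a_0$ is an exponential and never vanishes. Also

$$e_0=\mathcal DF(0)=\tfrac12\mathrm{Tr}(\Omega-\lambda).$$

By uniqueness, $F$ and the $a_j$ respect complex conjugation and the rotations $z_x\mapsto e^{i\epsilon_x\alpha}z_x$. In particular, the $e_j$ are real.

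Choose a smooth cutoff $\chi_0$ that equals $1$ near $\Gamma(7/4)$ and is supported where these constructions hold. Set

$$u=\chi_0e^{SF}a,\qquad v_\ell=\Pi u .$$

By the Lemma, $|u|_*\le C$. On the support of $d\chi_0$, either $\varphi\ge c$ or $\nu\ge13/8$. Facts (a) and (c) then give

$$\|v_\ell\|=O(S^P),\qquad \left\|1_{\mathcal N\le3NS/2}\,(K_\kappa-E_\ell)v_\ell\right\|=O(S^{P-\ell}).\tag{8}$$

The exponent $P$ does not depend on $\ell$.

### 5. Comparison with the true eigenfunction

Let $Z_x=R_x$ if $\epsilon_x=1$ and $Z_x=R_x^\dagger$ otherwise. Use $J\le1$ and $A\le\gamma$ as matrices, together with $M_x^2+Z_x^\dagger Z_x\le S^2+2S$. This gives the operator form of (6):

$$\mathrm{Re}\,K_\kappa=K_0+\cosh\kappa\,K_1\ge SE_c-\lambda N .$$

On $[-1,1]^N$, the function $\sum J_{xy}(1-m_xm_y)$ vanishes only at the two constant corners, and it grows linearly away from them. Hence

$$K_0-SE_c\ge c\,d(\mathcal N),\qquad d(n)=\min(n,2NS-n).$$

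Take any function $\eta(n)\in[1/\cosh\kappa,1]$. Define $f(0)=f(1)=0$ and

$$f(n+2)-f(n)=\mathrm{arccosh}\left(\cosh\kappa\sqrt{\eta(n)\eta(n+2)}\right).$$

The operator $K_1$ changes $\mathcal N$ by $\pm2$. Writing $f$ and $\eta$ for the corresponding functions of $\mathcal N$, we obtain

$$\mathrm{Re}(e^fKe^{-f})=\eta^{1/2}(\mathrm{Re}\,K_\kappa)\eta^{1/2}+(1-\eta)K_0\ \ge\ SE_c-\lambda N+c(1-\eta)\,d(\mathcal N).\tag{9}$$

**Low levels.** Take $\eta=1/\cosh\kappa$, so that $f=0$. Then (9) bounds $\langle d(\mathcal N)\rangle$ whenever $\langle K\rangle-SE_c$ is bounded. Such states therefore have norm-convergent subsequences in the two boson Fock spaces at the Néel states.

At bounded $\mathcal N$, the matrix elements of $K-SE_c$ converge to those of

$$\lambda\sum_xb_x^\dagger b_x-\sum_{\langle xy\rangle}A_{xy}(b_x^\dagger b_y^\dagger+b_xb_y).$$

This operator has frequencies $\Omega$, ground energy $e_0$ and gap $\omega$. Its ground state has overlap $g_0>0$ with the vacuum. Limits of eigenvectors are eigenvectors of this operator. Conversely, its truncated eigenvectors serve as trial states.

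Thus each sector $Q=\pm1$ has exactly one eigenvalue $SE_c+e_0+o(1)$, followed by a gap of at least $\omega-o(1)$. The same holds for the compression $K^L$ of $K$ to $\mathcal N\le3NS/2$. Let $E_L$ be the lowest eigenvalue of $K^L$, and let $\psi$ be its real normalized eigenvector, with $\psi(0)\to g_0$. Put

$$v=e^{\kappa\mathcal N/2}\psi .$$

**Weighted estimates.** Let $\eta_1(n)=\max(1/\cosh\kappa,\,1-n_0/n)$, with $n_0$ large and fixed. Let $\eta_2=\eta_1$ for $n\le5NS/4$, and $\eta_2=1/\cosh\kappa$ beyond. The corresponding weights satisfy:

- $\kappa n/2-P\log(n+2)\le f_1(n)\le\kappa n/2$;
- $f_2=f_1$ for $n\le5NS/4$;
- $0\le f_2\le\min(\kappa n/2,\ 5\kappa NS/8+C)$.

On the compressed space $d(n)\ge n/3$. So the right side of (9) exceeds $E_L+1$ except at boundedly many values of $n$. For either weight and any $\psi'$ in that space, it follows that

$$\|e^f\psi'\|\le\|e^f(K^L-E_L)\psi'\|+C\|\psi'\|.\tag{10}$$

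Taking $f=f_1$ and $\psi'=\psi$ gives $\|v\|=O(S^P)$.

Next let $\psi_\ell=1_{\mathcal N\le3NS/2}\,e^{-\kappa\mathcal N/2}v_\ell$. By (b), $\psi_\ell(0)\to1$. The truncation adds to the residual (8) a term of norm $O(S^Pe^{-3\kappa NS/4})$. This term remains exponentially small after multiplication by $e^{f_2}$. Hence

$$\|e^{f_2}(K^L-E_\ell)\psi_\ell\|=O(S^{P-\ell}).$$

Fix $\ell$ large. The spectral gap gives $E_L-E_\ell=O(S^{P-\ell})$ and $\|\psi-g_S\psi_\ell\|=O(S^{P-\ell})$, for numbers $g_S\to g_0$. Applying (10) with $f_2$ to $\psi-g_S\psi_\ell$ gives

$$\left\|1_{\mathcal N\le5NS/4}\,(v-g_Sv_\ell)\right\|=O(S^{P-\ell}).$$

Facts (b) and (c) convert this to a pointwise estimate:

$$|v-g_Su|_*=O(S^{P-\ell})\qquad\text{on }\nu\le6/5.\tag{11}$$

By Cauchy's estimates, the same holds for first derivatives on $\nu\le9/8$.

### 6. The splitting

The vector $\rho=(K_\kappa-E_L)v$ is supported on $\mathcal N>3NS/2$ and has norm $O(S^P)$. Consequently $\psi\pm Q\psi$ have residuals $O(S^Pe^{-3\kappa NS/4})$, and $\langle Q\psi,\psi\rangle=O(S^Pe^{-\kappa NS})$.

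In the presence of a gap, a Rayleigh quotient differs from the eigenvalue by the order of the squared residual. Therefore

$$E_\pm/S=E_L\pm I+O(S^Pe^{-3\kappa NS/2}),\qquad I=\langle Q\psi,(K-E_L)\psi\rangle=e^{-\kappa NS}\langle Qv,\rho\rangle.\tag{12}$$

Let $\chi(\nu)$ decrease smoothly from $1$ to $0$ within a small interval about $\nu=1$, contained in $[7/8,9/8]$. Put $T=\Pi\chi\Pi$. Since $QK_\kappa Q=K_\kappa^\dagger$,

$$\langle Qv,[K_\kappa,T]v\rangle=\langle Q\rho,Tv\rangle-\langle Qv,T\rho\rangle .$$

By (c), $T\rho$ and $(1-T)Q\rho$ are exponentially small. Using (a), and then (11) in both factors, we obtain a formula of Herring's type$^{10}$:

$$e^{\kappa NS}I=|g_S|^2\int\overline{Qu}\;[\hat K,\chi]u\;d\mu+O(S^{P-\ell}).\tag{13}$$

The vector fields in the generators $R_x-\bar\partial_x$ and $\partial_x+\bar z_x^2\bar\partial_x$ send $\nu$ to $-r_x/N$ and $\bar r_x/N$. The one in $M_x+\bar z_x\bar\partial_x$ annihilates $\nu$. So, on $\Gamma$, the leading coefficient of $[\hat K,\chi]u$ is

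$$\frac{\chi'(\nu)}N\sum_{\langle xy\rangle}A_{xy}(e^\kappa r_xr_y-e^{-\kappa}\bar r_x\bar r_y)=\chi'(\nu)\,\omega\,\nu(2-\nu).$$

The exponential factor in (13) is $e^{-S\Psi}$, where

$$\Psi=2\Phi(z)-F(z)-\overline{F(1/z)}-2\sum_x\log\bar z_x .$$

The map $z\mapsto1/z$ exchanges $\Gamma_+$ and $\Gamma_-$. The Lemma therefore gives three properties:

- $\mathrm{Re}\,\Psi=\varphi(z)+\varphi(1/z)\ge c\,\mathrm{dist}(z,\Gamma)^2$;
- $d\Psi=0$ on $\Gamma$;
- $e^{-S\Psi}=e^{\mp i\theta/2}$ on $\Gamma_\pm$.

**The last property is where the WZ term enters the spectrum.**

Rescale the $2N-2$ directions normal to $\Gamma$ by $S^{-1/2}$ and apply dominated convergence. The contributions of $\Gamma_+$ and $\Gamma_-$ are complex conjugates. Thus

$$e^{\kappa NS}I=2^{N+1}g_0^2\,S\left(\mathrm{Re}\left[e^{i\theta/2}\int_{\Gamma_-}\chi'(\nu)\,G\right]+o(1)\right),$$

where

$$G=\omega\nu(2-\nu)\,a_0(z)\,\overline{a_0(1/z)}\int e^{-\Psi_2(y)}\,dy .$$

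Here $\Psi_2$ is the quadratic part of $\Psi$ on the normal space, and the measures are induced by $dv$.

Since $\mathrm{Re}\,\Psi_2>0$, the Gaussian integral is nonzero. Thus $G$ is continuous and nowhere zero. By rotation invariance it depends only on $\nu$. If the support of $\chi'$ is narrow enough, then

$$\mathcal C=-2^{N+2}g_0^2\int_{\Gamma_-}\chi'(\nu)\,G\ne0 .$$

Substituting in (12) proves (3). All the constructions depend continuously on the couplings, and all the estimates are locally uniform in them.

### 7. The sign of the prefactor

Under (B), the map $\iota:z_x\mapsto s_x\bar z_{x'}$ is an isometric involution. It fixes the points of $\Gamma_\pm$ with real $w$. It conjugates $h$, and hence also $F$, $a_0$ and $\Psi-\Psi|_{\Gamma_\pm}$.

Along those rays $a_0$ is therefore real. It never vanishes and starts from $1$, so it is positive.

On the normal space, $\mathrm{Re}\,\Psi_2$ is even under $\iota$ and $\mathrm{Im}\,\Psi_2$ is odd. So

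$$\int e^{-\mathrm{Re}\,\Psi_2-it\,\mathrm{Im}\,\Psi_2}\,dy$$

is real for $0\le t\le1$. It never vanishes and is positive at $t=0$, so it is positive at $t=1$. Hence $G>0$ and $\mathcal C>0$. This completes the proof of the theorem. ∎

## Linear Chain

Take a ring with sites $0,\dots,L-1$, where $L\ge4$ is even. Let

$$J_{x,x+1}=\tfrac12\left(1+(-1)^x\delta\right),\qquad |\delta|<1,$$

and put $\sigma=-1$ on the bond $(L-1,0)$ only.

The eigenvalues of $A$ are $\pm(\cos^2k+\delta^2\sin^2k)^{1/2}$, with $k$ an odd multiple of $q=\pi/L$, taken modulo $\pi$. The largest occurs only at $k=\pm q$. Its eigenvector is $\xi_x=e^{iqx}$ on even sites and $\xi_x=e^{i(qx-\alpha)}$ on odd sites, where $\tan\alpha=\delta\tan q$.

The even sites supply three values of $\xi_x^2$ when $L\ge6$. For $L=4$ all four values are distinct, since $|\alpha|<\pi/4$. So (A) holds whenever $\lambda>\gamma$. After exchanging $\xi$ and $\bar\xi$, eqn. (2) gives

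$$\cosh\kappa=\frac{\lambda}{\sqrt{\cos^2q+\delta^2\sin^2q}},\qquad \theta=2\pi S-2SL\arctan(\delta\tan q).\tag{14}$$

**Uniform chain.** For $\delta=0$, the reflection $x'=-x$ satisfies (B), with $s_0=1$ and $s_x=-1$ elsewhere. At the Heisenberg point $\lambda=1$ we obtain

$$E_--E_+=\mathcal C_L\,S^2\exp\left[-SL\,\mathrm{artanh}\sin\frac\pi L\right]\left(\cos\pi S+o(1)\right),\qquad\mathcal C_L>0.\tag{15}$$

The exponent is $\pi S(1+q^2/6+q^4/24+\cdots)$. Its first term is the half-instanton action of the sigma model, and (15) sums all the lattice corrections. The angle $\theta=2\pi S$ receives no correction.

For large integer $S$, the twisted ground state is thus unique and has $Q=(-1)^S$. No gap hypothesis is needed.

For half-integer $S$ the splitting vanishes exactly, as is already known from symmetry$^{4}$. Translation combined with a $\pi$ rotation of one spin about the third axis commutes with $H$ and anticommutes with $Q$.

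**Dimerized chain.** Take $\lambda=1$ and let $\delta$ run over a compact subinterval of $(-1,1)$. By (3), $E_--E_+$ changes sign between consecutive points at which $\theta/2+\arg\mathcal C$ equals successive multiples of $\pi$. Hence there are at least $|\Delta\theta|/2\pi-O(1)$ exact ground-state crossings, where $\Delta\theta$ is the change of $\theta$ over the interval. Every crossing obeys

$$2\pi S-2SL\arctan\left(\delta\tan\frac\pi L\right)+2\arg\mathcal C(\delta)=\pi+o(1)\pmod{2\pi}.\tag{16}$$

As $q\to0$, the angle in (14) tends to the long-wavelength value $2\pi S(1-\delta)$ of Ref. 1. The shift $2\arg\mathcal C$ is independent of $S$ and vanishes at $\delta=0$.

## Two dimensional square lattice

Take the torus with periods $(L,0)$ and $(j,M)$. Here $L\ge4$ is even, $M\ge3$, and $j\in\{0,1\}$ is the parity of $M$. The lattice is then bipartite, with $N=LM$.

Let $J=1/4$ on every bond, and twist the first period only. We use the sites $0\le x_1<L$, $0\le x_2<M$, and place the signs $\sigma=-1$ on bonds crossing the boundary of this rectangle, as the twist requires.

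The eigenvalues of $A$ are $\frac12(\cos k_1+\cos k_2)$, where $Lk_1\in\pi+2\pi\mathbb Z$ and $jk_1+Mk_2\in2\pi\mathbb Z$. Both cosines are maximal exactly at

$$\mathbf k=\pm\left(\frac\pi L,\,-\frac{j\pi}{LM}\right).$$

So $\xi_x=e^{i\mathbf k\cdot x}$ satisfies (A) for $\lambda>\gamma$, and inversion satisfies (B). Since $\sum_x\epsilon_xx_1=-jL/2$ and $\sum_x\epsilon_xx_2=0$, we find $|\theta|=2\pi Sj$. Therefore

$$E_--E_+=\mathcal C\,S^2e^{-\kappa LMS}\left(\cos(\pi Sj)+o(1)\right),\qquad \mathcal C>0,\tag{17}$$

where

$$\cosh\kappa=\frac{2\lambda}{\cos(\pi/L)+\cos(j\pi/LM)} .$$

With an odd number of rows, the WZ term contributes in full. With an even number it cancels at every $L$, including $L=4$, where the wave vector is $\pi/4$.

A contribution returns for even $M$ if the horizontal bond from $x$ to $x+(1,0)$ is given the strength $(1+\epsilon_x\delta)/4$, with $|\delta|<1$. The eigenvalues of $A$ become

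$$\pm\tfrac12\left|\cos k_1+\cos k_2+i\delta\sin k_1\right|.$$

The maximum is still at $\pm(\pi/L,0)$, modulo $(\pi,\pi)$. The phase $\xi_x$ now lags by $\arctan(\delta\tan(\pi/2L))$ on one sublattice. Thus (A) holds for $\lambda>\gamma$, and

$$\gamma=\frac12\left|1+\cos\frac\pi L+i\delta\sin\frac\pi L\right|,\qquad \theta=2SLM\arctan\left(\delta\tan\frac\pi{2L}\right).\tag{18}$$

This angle produces exact level crossings, just as in (16).

## Conclusions and comments

The WZ term contributes topologically at finite wavelength in both one and two dimensions. Equations (3) and (4) give the size and sign of the contribution for the quantum model. They replace an expansion to second order in the lattice spacing by a proved asymptotic formula, in which the action and the angle are exact.

Reference 3 proposed a crossover to topological behaviour with increasing wave vector on the uniform square lattice. For the configurations that govern the splitting studied here, (17) shows that no such crossover occurs. What matters is the parity of the number of rows. Hedgehog events$^{2}$ are a separate mechanism and are not treated here.

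For the ferromagnet the two polarized states are exact eigenstates of equal energy, so the tunnelling effect described here is absent.

The theorem concerns large spin on a fixed lattice with $\lambda>\gamma$. Its error is not claimed to be uniform in the size, so it says nothing about the infinite-volume gap. The prefactor $\mathcal C$ is given by an integral that we have not evaluated in closed form.
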